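\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathfrak S}
\newcommand{\calC}{\mathcal C}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfi}{\mathbf i}
\newcommand{\sfw}{\mathsf{sw}}

\title[The biHecke monoid]{Homological properties and growth of the biHecke monoid}
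\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{biHecke monoid, $0$-Hecke algebra, Bruhat order, Projective resolution, Cartan matrix}
\subjclass[2020]{20M30, 20C08, 05E10, 16G10}

\begin{document}

\begin{abstract}
Let $W$ be a finite Coxeter group. Hivert, Schilling, and Thi\'ery defined the biHecke monoid $M(W)$, generated by the sorting and antisorting operators on $W$. They found its simple modules and left open its projective modules and its size. We realize $M(W)$ as an endomorphism monoid in a category built from Bruhat covers and weak order intervals. From this we prove that its algebra is quasi-hereditary over every field, construct projective resolutions of the duals of the costandard modules, and express the Cartan matrix through the numbers of foldings between intervals. We also determine the growth exponent: $|M(\SG_n)|=\exp(n^{2+o(1)})$. A closed formula for $|M(W)|$ is not obtained.
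\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation theory of the $0$-Hecke algebra of a finite Coxeter group $W$ goes back to Norton~\cite{Norton}, who described its simple modules and projective indecomposable modules. This algebra is the algebra of a monoid of order $|W|$. The monoid can be generated either by the sorting operators $\opi_s$ or by the antisorting operators $\pi_s$ on $W$. Hivert and Thi\'ery~\cite{HT} studied the algebra of linear operators generated by both families together. Later, Hivert, Schilling, and Thi\'ery~\cite{HST} considered the monoid $M(W)$ generated by both families and named it the \emph{biHecke monoid}.

It is shown in~\cite{HST} that $M(W)$ has $|W|$ simple modules. They are quotients of the \emph{translation modules}, whose bases are intervals in weak order and whose composition factors are governed by the \emph{cutting poset}. The projective modules are much less understood. The guiding problem of~\cite{HST} is to find the cardinality of $M(W)$, which for the symmetric groups begins with
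\[
1,\ 3,\ 23,\ 477,\ 31103.
\]
As explained there, this requires the dimensions of the projective modules, and hence the composition factors of the class modules on the side opposite to the translation modules.

General methods give limited information. Thi\'ery~\cite{Thiery} computed the Cartan matrix in small rank by characters. The theory of~\cite{DHST} applies to the Borel submonoids of $M(W)$ but not to $M(W)$. Putcha's theorem~\cite{Putcha} on quasi-heredity assumes regularity, which $M(W)$ lacks in general. We know of no earlier determination of the growth exponent of $|M(\SG_n)|$, and of no proof that the algebra of $M(W)$ has finite global dimension.

This paper answers these two questions and gives a formula for the Cartan matrix. We describe the results in turn.

Our first result is a normal form. For a reflection $t$, let $\phi_t(x)$ be the shorter of $x$ and $tx$. Let $I(u)$ be the interval below $u$ in right weak order. A saturated chain
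\[
w\gtrdot t_1w\gtrdot t_2t_1w\gtrdot\cdots\gtrdot t_r\cdots t_1w=u
\]
in Bruhat order gives a map $\phi_{t_r}\cdots\phi_{t_1}:I(w)\to I(u)$, which we call a \emph{folding}. Let $F(u,w)$ be the number of distinct maps so obtained, and let $E(u,w)$ be the number of factorizations $w=aub$ in which lengths add. We show that every element of $M(W)$ is, in a unique way, a folding of $W$ followed by a translation. Thus
\[
|M(W)|=\sum_{u\in W}F(u,w_0)\,E(u,w_0).
\]
Moreover, foldings and translations generate a category whose algebra is Morita equivalent to that of $M(W)$ (Theorem~\ref{thm:normal}).

Our second result is homological. Over any field $\Bbbk$, the algebra $\Bbbk M(W)$ is quasi-hereditary of global dimension at most $2\ell(w_0)$, and its standard modules are the translation modules (Theorem~\ref{thm:qh}). The dual of each costandard module has a basis of foldings, and we give it an explicit projective resolution of length at most twice the rank. Let $D$ and $D'$ be the decomposition matrices of the standard and the costandard modules; the former is known from~\cite{HST}. We obtain
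\[
D'=FGD\qquad\text{and}\qquad C=(FGD)^{\mathsf T}D,
\]
where $C$ is the Cartan matrix and $G=E^{-1}$ is an explicit signed count of pairs of parabolic subgroups (Theorem~\ref{thm:res}).

Our third result is about growth. Plane partitions in a box give pairwise distinct foldings of $\SG_n$, and it follows that
\[
\left\lfloor\frac{n-1}{3}\right\rfloor^2\le \log_2|M(\SG_n)|\le n^2\log_2 n\qquad(n\ge4)
\]
(Theorem~\ref{thm:growth}). The same exponent $2$ governs types $B$ and $D$, and also the largest Cartan invariant (Corollary~\ref{cor:classical}).

These results stop short of the formula sought in~\cite{HST}. We have no closed expression for the numbers $F(u,w)$, and the two bounds above differ by a factor of order $\log n$.

Section~\ref{sec:prelim} recalls what we need on Coxeter groups, the biHecke monoid, and quasi-hereditary algebras. Sections~\ref{sec:normal}, \ref{sec:res}, and~\ref{sec:growth} contain the constructions and statements for the three results, with examples. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:further} lists remaining problems.

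\section{Preliminaries}\label{sec:prelim}

Throughout, $(W,S)$ is a finite Coxeter system and $\Bbbk$ is a field. Maps are composed from right to left. For integers $i\le j$, we put $[i,j]:=\{i,i+1,\ldots,j\}$.

\subsection{Coxeter groups}
Let $e$ be the identity, $T$ the set of reflections, $\ell$ the length function, and $w_0$ the longest element of $W$. Put $N:=\ell(w_0)$. For $I\subseteq S$, let $w_I$ be the longest element of the subgroup $W_I$ generated by $I$. The left and right descent sets of $x$ are $\Des_L(x)$ and $\Des_R(x)$.

We write $u\doteq x_1x_2\cdots x_r$ when $u=x_1x_2\cdots x_r$ and $\ell(u)=\sum_i\ell(x_i)$. Set
\begin{align*}
I(u)&:=\{x\in W\mid u\doteq xy\text{ for some }y\in W\},\\
\Inv(u)&:=\{t\in T\mid \ell(tu)<\ell(u)\}.
\end{align*}
The symbol $\le$ denotes Bruhat order. Its covering relation is given by $u\gtrdot v$ if and only if $v=tu$ for some $t\in T$ and $\ell(v)=\ell(u)-1$. The following facts can be found in~\cite[Chapters 1--3]{BB}.
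\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} We have $|\Inv(u)|=\ell(u)$. If $u\doteq xy$, then $\Inv(u)=\Inv(x)\sqcup x\,\Inv(y)\,x^{-1}$.
\item\label{P2} If $v<u$ and $s\in\Des_L(u)\setminus\Des_L(v)$, then $v\le su$.
\item\label{P3} For every $x$, we have $w_0\doteq x(x^{-1}w_0)$ and $w_0\doteq(w_0x^{-1})x$. In particular, $I(w_0)=W$.
\item\label{P4} We have $x\doteq w_Iy$ for some $y$ if and only if $I\subseteq\Des_L(x)$. Likewise, $x\doteq yw_I$ for some $y$ if and only if $I\subseteq\Des_R(x)$.
\end{enumerate}

\subsection{The biHecke monoid}
For $s\in S$, define maps $\pi_s,\opi_s:W\to W$ by
\[
\pi_s(x):=\max(x,sx)\qquad\text{and}\qquad \opi_s(x):=\min(x,sx).
\]

\begin{definition}[\cite{HST}]
The \emph{biHecke monoid} $M(W)$ is the monoid of maps $W\to W$ generated by $\{\pi_s,\opi_s\mid s\in S\}$.
\end{definition}

\begin{remark}
In~\cite{HST} the operators act on the right. The map $x\mapsto x^{-1}$ identifies our monoid with the opposite of theirs, so our left modules are their right modules. Here $\opi_s$ is a map of sets, and should not be confused with the element $\pi_s-1$ of the $0$-Hecke algebra.
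\end{remark}

\subsection{Quasi-hereditary algebras}
Let $A$ be a finite dimensional $\Bbbk$-algebra. An ideal $A\varepsilon A$, with $\varepsilon$ idempotent, is a \emph{heredity ideal} if it is projective as a left $A$-module and $\varepsilon A\varepsilon$ is semisimple. A \emph{heredity chain} of length $r$ is a chain of $r+1$ ideals from $0$ to $A$ in which each ideal, taken modulo its predecessor, is a heredity ideal of the corresponding quotient of $A$. The algebra is \emph{quasi-hereditary} if it has such a chain~\cite{CPS}. This property is invariant under Morita equivalence.

\begin{theorem}[\cite{DR}]\label{thm:DR}
An algebra with a heredity chain of length $r$ has global dimension at most $2r-2$.
\end{theorem}

\section{A normal form for the elements of $M(W)$}\label{sec:normal}

For $t\in T$, define $\phi_t:W\to W$ by
\[
\phi_t(x):=\begin{cases}tx&\text{if }t\in\Inv(x),\\ x&\text{otherwise.}\end{cases}
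\]
Thus $\phi_s=\opi_s$ for $s\in S$. The next lemma describes how $\phi_t$ acts on a translate of an interval.

\begin{lemma}\label{lem:three}
Let $u\doteq avb$ and $u\gtrdot tu$. Exactly one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item $t\in\Inv(a)$. Then $tu\doteq(ta)vb$, and $\phi_t(ax)=tax$ for all $x\in I(v)$.
\item $t=at'a^{-1}$ with $t'\in\Inv(v)$. Then $v\gtrdot t'v$, $tu\doteq a(t'v)b$, and $\phi_t(ax)=a\phi_{t'}(x)$ for all $x\in I(v)$.
\item $t=(av)t'(av)^{-1}$ with $t'\in\Inv(b)$. Then $tu\doteq av(t'b)$, and $\phi_t(ax)=ax$ for all $x\in I(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three cases partition $\Inv(u)$ by~\ref{P1}. In each case, $tu$ is obtained by shortening one of the three factors. Since $\ell(tu)=\ell(u)-1$, that factor is shortened by exactly one and the lengths still add. For $x\in I(v)$, we have $\Inv(ax)=\Inv(a)\sqcup a\,\Inv(x)\,a^{-1}$ and $\Inv(x)\subseteq\Inv(v)$. This gives the formulas for $\phi_t(ax)$.
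\end{proof}

Taking $v=e$ shows that $\phi_t$ maps $I(u)$ into $I(tu)$ whenever $u\gtrdot tu$. It sends $e$ to $e$ and $u$ to $tu$.

\begin{definition}
Let $u,w\in W$.
\begin{enumerate}[label={\rm(\alph*)}]
\item A \emph{folding} $w\to u$ is a map $I(w)\to I(u)$ of the form $\phi_{t_r}\cdots\phi_{t_1}$, where $r\ge0$ and $w\gtrdot t_1w\gtrdot\cdots\gtrdot t_r\cdots t_1w=u$. Their number is $F(u,w)$.
\item A \emph{translation} $u\to w$ is a map $\iota_a:I(u)\to I(w)$, $x\mapsto ax$, where $w\doteq aub$ for some $b$. Their number is $E(u,w)$.
\item $\calC$ is the category with object set $W$ whose morphisms $u\to w$ are the maps $I(u)\to I(w)$ obtained by composing foldings and translations. The set of these is $\calC(u,w)$.
\end{enumerate}
\end{definition}

Different chains may give the same folding. Composites of foldings are foldings, and composites of translations are translations. Apart from the identities, foldings lower the length of the object and translations raise it.

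\begin{theorem}\label{thm:normal}
{\rm(Proof in Subsection~\ref{pf:normal}.)}
\begin{enumerate}[label={\rm(\alph*)}]
\item Every $f\in\calC(w,u)$ is uniquely of the form $\iota\phi$, where $v\in W$, $\phi$ is a folding $w\to v$, and $\iota$ is a translation $v\to u$.
\item $\calC(w_0,w_0)=M(W)$. Consequently,
\[
|M(W)|=\sum_{v\in W}F(v,w_0)\,E(v,w_0).
\]
\item For every $u\in W$, there are a folding $\rho:w_0\to u$ and a translation $\iota:u\to w_0$ such that $\rho\iota$ is the identity of $u$.
\end{enumerate}
\end{theorem}

We call the element $v$ in (a) the \emph{type} of $f$. For elements of $M(W)$ this invariant is due to~\cite{HST}, where it is also shown that the elements with given fibers are parametrized by a weak order interval. What we add is the description of the foldings by Bruhat chains, and the category $\calC$.

\begin{example}\label{ex:S3}
Let $W=\SG_3$ and $S=\{s,t\}$. The chains $w_0\gtrdot ts\gtrdot s$ and $w_0\gtrdot st\gtrdot s$ give the foldings $\phi_t\phi_s$ and $\phi_{sts}\phi_t$. They differ, since the first sends $s$ to $e$ and the second fixes $s$. All chains ending at $e$ give the constant map. We obtain
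\[
\begin{array}{c|cccccc}
v&e&s&t&st&ts&w_0\\\hline
F(v,w_0)&1&2&2&1&1&1\\
E(v,w_0)&6&3&3&2&2&1
\end{array}
\]
and $|M(\SG_3)|=6+6+6+2+2+1=23$.
\end{example}

\section{A projective resolution of $\bfX_u$ and the Cartan matrix of $M(W)$}\label{sec:res}

Let $A:=\Bbbk\calC$. This algebra has the morphisms of $\calC$ as a basis, and the product of two morphisms is their composite, or zero if they are not composable. Write $1_u$ for the identity of $u$. By Theorem~\ref{thm:normal}(b) and (c),
\[
1_{w_0}A1_{w_0}=\Bbbk M(W)\qquad\text{and}\qquad A1_{w_0}A=A.
\]
Hence $Y\mapsto1_{w_0}Y$ is an equivalence from $A$-modules to $\Bbbk M(W)$-modules. We state our results for $A$.

For $-1\le m\le N$, let $\calJ_m$ be the ideal spanned by the morphisms that factor through an object of length at most $m$. For $u\in W$, define
\[
\Delta_u:=A1_u/\calJ_{\ell(u)-1}1_u,\qquad
\bfX_u:=1_uA/1_u\calJ_{\ell(u)-1},\qquad
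\nabla_u:=\bfX_u^{*}.
\]
Here $\bfX_u$ is a right module, and $\Delta_u$ and its $\Bbbk$-dual $\nabla_u$ are left modules. Let $D$ and $D'$ record composition multiplicities as in the next theorem.

\begin{theorem}\label{thm:qh}
{\rm(Proof in Subsection~\ref{pf:qh}.)}
\begin{enumerate}[label={\rm(\alph*)}]
\item The translations out of $u$ form a basis of $\Delta_u$, and the foldings into $u$ form a basis of $\bfX_u$.
\item Each $\Delta_u$ has a simple top $\bfL_u$. The $\bfL_u$ $(u\in W)$ form a complete list of pairwise nonisomorphic simple modules, and $\mathrm{End}(\bfL_u)=\Bbbk$.
\item The ideals $\calJ_m$ form a heredity chain. Hence $\Bbbk M(W)$ is quasi-hereditary, of global dimension at most $2N$.
\item Put $D(x,v):=[\Delta_x:\bfL_v]$ and $D'(x,v):=[\nabla_x:\bfL_v]$. The projective cover $\bfP_u$ of $\bfL_u$ has a filtration by the modules $\Delta_x$, in which $\Delta_x$ occurs $D'(x,u)$ times.
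\end{enumerate}
\end{theorem}

Theorem~\ref{thm:normal}(a) says that $\calC$ is a Reedy category. The passage from such a factorization to a heredity chain is known; see~\cite{Koenig,DS}. We include the short argument for completeness.

\begin{remark}
The module $1_{w_0}\Delta_u$ has the basis $\{\iota_a\mid \ell(au)=\ell(a)+\ell(u)\}$. It is a translation module in the sense of~\cite{HST}, and its restriction to the $\pi_s$ is, in type $A$, a weak Bruhat interval module in the sense of~\cite{JKLO}. The number of simple modules and the matrix $D$ were found in~\cite{HST}: up to reindexing, $D$ is the incidence matrix of the cutting poset. Our proofs do not use these facts.
\end{remark}

It remains to find $D'$. For $u\in W$, let
\[
\calK(u):=\{(I,x,J)\mid I,J\subseteq S,\ x\in W,\ u\doteq w_Ixw_J\}.
\]
For $p\ge0$, define the projective right module
\[
\bfR_p(u):=\bigoplus_{\substack{(I,x,J)\in\calK(u)\\ |I|+|J|=p}}1_xA.
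\]
Since $x$ is determined by $I$ and $J$, we denote by $(I,J;f)$ the element $f\in1_xA$ of the summand $(I,x,J)$.

Let $(I,x,J)\in\calK(u)$. For $s\in I$, put $a_s:=w_{I\setminus s}w_I$. Then $w_I\doteq w_{I\setminus s}a_s$ by~\ref{P4}, so $(I\setminus s,\,a_sx,\,J)\in\calK(u)$ and $\iota_{a_s}$ is a translation $x\to a_sx$. For $s\in J$, we similarly have $(I,\,xw_Jw_{J\setminus s},\,J\setminus s)\in\calK(u)$ and a translation $\iota_e:x\to xw_Jw_{J\setminus s}$.

Fix a total order on $S$, and let $\nu(s,I)$ be the number of elements of $I$ smaller than $s$. Define $\partial_p:\bfR_p(u)\to\bfR_{p-1}(u)$ by
\begin{align*}
\partial_p(I,J;f):={}&\sum_{s\in I}(-1)^{\nu(s,I)}(I\setminus s,J;\iota_{a_s}f)\\
&+\sum_{s\in J}(-1)^{|I|+\nu(s,J)}(I,J\setminus s;\iota_ef).
\end{align*}
Finally, set
\[
G(x,u):=\sum_{(I,J)\,:\,(I,x,J)\in\calK(u)}(-1)^{|I|+|J|}.
\]
These signs are those of the M\"obius function of weak order~\cite[Section 3.2]{BB}, taken on both sides. We view $D,D',E,F,G$ as matrices indexed by $W$.

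\begin{theorem}\label{thm:res}
{\rm(Proof in Subsection~\ref{pf:res}.)}
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $u\in W$, the sequence
\[
0\to\bfR_{2|S|}(u)\to\cdots\to\bfR_1(u)\xrightarrow{\ \partial_1\ }\bfR_0(u)=1_uA\to\bfX_u\to0
\]
is a projective resolution.
\item We have $D'=FGD$, that is,
\[
[\nabla_u:\bfL_v]=\sum_{w\in W}D(w,v)\sum_{(I,x,J)\in\calK(w)}(-1)^{|I|+|J|}F(u,x).
\]
\item The Cartan matrix $C(u,v):=[\bfP_u:\bfL_v]$ equals $(FGD)^{\mathsf T}D$ and has determinant $1$. The projective indecomposable $\Bbbk M(W)$-modules have dimensions
\[
\dim1_{w_0}\bfP_u=\sum_{x\in W}(FGD)(x,u)\,E(x,w_0).
\]
\end{enumerate}
\end{theorem}

\begin{example}
(a) In the setting of Example~\ref{ex:S3}, the resolution of $\bfX_{st}$ is
\[
0\to1_eA\to1_tA\oplus1_sA\to1_{st}A\to\bfX_{st}\to0.
\]
After multiplying by $1_{w_0}$ on the right, the dimensions are $1$, $4+4$, $8$, and $1$.

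(b) In $\SG_4$, let $u=s_2s_1s_3s_2$ and $v=s_2s_3s_2$, so that $u\gtrdot v$. There is one folding $f:u\to v$. There is no translation $v\to u$, because neither reduced word of $u$ contains a reduced word of $v$ as a consecutive subword. Hence $\dim1_u\nabla_v=1$ and $1_u\bfL_v=0$, and it follows that $\bfL_u$ is a composition factor of $\nabla_v$.

This also shows that $M(\SG_4)$ is not regular. Every $g:v\to u$ factors through an object shorter than $v$, so $fgf\ne f$. Theorem~\ref{thm:normal}(c) transports $f$ to a nonregular element of $M(\SG_4)$.
\end{example}

\section{The growth of $|M(\SG_n)|$}\label{sec:growth}

We identify $x\in\SG_n$ with the word $z=(x^{-1}(1),\ldots,x^{-1}(n))$. For $i<j$, the map $\phi_{(i\,j)}$ then becomes the \emph{comparator} $c_{i,j}$, which exchanges $z_i$ and $z_j$ if $z_i>z_j$ and otherwise does nothing. Such an exchange is a Bruhat cover if and only if no $k$ with $i<k<j$ satisfies $z_j<z_k<z_i$. So the foldings out of $w_0$ are the composites of comparators in which each step removes exactly one inversion when the input is $(n,n-1,\ldots,1)$. For background on comparator networks, see~\cite[Section 5.3.4]{Knuth}.

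\begin{definition}
Let $2\le r\le n$. A \emph{sweep of width $r$} is a sequence $\bfi=(i_1,\ldots,i_r)$ of integers such that $i_r=1$ and $i_g-i_{g+1}\in\{0,1\}$ for all $g<r$. It determines the intervals
\[
B_g:=[i_g,i_g+g-1],\qquad B_1\subset B_2\subset\cdots\subset B_r=[1,r].
\]
We let $\sfw_{\bfi}$ be the composite of $r-1$ comparators, performed for $g=1,\ldots,r-1$ in this order. If $B_g=[i,j]$, then the $g$th comparator is
\[
c_{i-1,j}\ \text{ if }B_{g+1}=[i-1,j],\qquad c_{j,j+1}\ \text{ if }B_{g+1}=[i,j+1].
\]
\end{definition}

\begin{example}
For $\bfi=(2,2,1,1)$, the comparators are $c_{2,3}$, $c_{1,3}$, $c_{3,4}$. They act by
\[
4321\mapsto4231\mapsto3241\mapsto3214.
\]
\end{example}

Composing sweeps whose lattice paths are nested gives the lower bound below. Plane partitions arise from reduced words for $w_0$ in a similar way in the work of Fomin and Kirillov~\cite{FK}.

\begin{theorem}\label{thm:growth}
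{\rm(Proof in Subsection~\ref{pf:growth}.)}
\begin{enumerate}[label={\rm(\alph*)}]
\item For every finite Coxeter group, $|M(W)|\le3\cdot N!\cdot|W|$.
\item Let $p,q,m\ge1$ and $n=p+q+m+1$. If $u$ is the longest element of $\SG_{n-m}\subset\SG_n$, then
\[
F(u,w_0)\ge\prod_{i=1}^p\prod_{j=1}^q\frac{m+i+j-1}{i+j-1}.
\]
\item For $n\ge4$, we have $\lfloor(n-1)/3\rfloor^2\le\log_2|M(\SG_n)|\le n^2\log_2n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classical}
Let $W$ be of type $A_r$, $B_r$, or $D_r$. As $r\to\infty$, both $|M(W)|$ and the largest Cartan invariant of $\Bbbk M(W)$ are $\exp(r^{2+o(1)})$.
\end{corollary}

\begin{proof}
We have $N\le r^2$ and $\log|W|=O(r\log r)$. So Theorem~\ref{thm:growth}(a) gives $\log|M(W)|=O(r^2\log r)$.

Choose $I\subseteq S$ with $W_I\cong\SG_r$. The foldings out of $w_I$ are the same whether computed in $W$ or in $W_I$. By Theorem~\ref{thm:normal}(c), there is a surjective folding $w_0\to w_I$, and composing with it is injective. Hence
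\[
|M(W)|\ge\sum_{u\in W_I}F(u,w_I)\ge\frac{|M(\SG_r)|}{r!},
\]
and Theorem~\ref{thm:growth}(c) gives the lower bound.

Finally, put $d_u:=\dim1_{w_0}\bfL_u$, so that $1\le d_u\le|W|$. Since $|M(W)|=\sum_{u,v}d_uC(u,v)d_v$, the largest entry of $C$ lies between $|M(W)|/|W|^4$ and $|M(W)|$.
\end{proof}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:normal}}\label{pf:normal}

We say that $a\in W$ is \emph{admissible} for $v$ if $\ell(av)=\ell(a)+\ell(v)$. By~\ref{P3}, this means that $\iota_a$ is a translation $v\to w_0$. The first lemma, which is implicit in~\cite{HST}, moves one translate of an interval to any other.

\begin{lemma}\label{lem:move}
If $a$ and $a'$ are admissible for $v$, then $f\iota_a=\iota_{a'}$ on $I(v)$ for some $f\in M(W)$.
\end{lemma}

\begin{proof}
Suppose that $a\doteq sa_1$ with $s\in S$. Then $a_1$ is admissible for $v$, and $ax\doteq sa_1x$ for all $x\in I(v)$. Therefore $\opi_s\iota_a=\iota_{a_1}$ and $\pi_s\iota_{a_1}=\iota_a$. By induction on $\ell(a)$, elements of $M(W)$ carry $\iota_a$ to $\iota_e$ and $\iota_e$ to $\iota_a$. Apply this to both $a$ and $a'$.
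\end{proof}

The second lemma shows that every Bruhat cover is realized by a generator. Geometrically, it says that covers give extreme rays of the cone spanned by the inversions, a fact due to Dyer (see~\cite{Dyer}). We give a direct proof.

\begin{lemma}\label{lem:wall}
If $v\gtrdot tv$, then there are $a\in W$ admissible for both $v$ and $tv$, and $s\in S$, such that $\opi_s\iota_a=\iota_a\phi_t$ on $I(v)$.
\end{lemma}

\begin{proof}
Put $v':=tv$. Among the elements admissible for both $v$ and $v'$, which include $e$, choose $a$ of maximal length. Then $av'=(ata^{-1})av$ and $\ell(av')=\ell(av)-1$, so $av\gtrdot av'$. In particular $av'\ne w_0$, and we may choose $s\in S\setminus\Des_L(av')$.

If $s\notin\Des_L(av)$, then $sa$ is longer than $a$ and is admissible for both $v$ and $v'$, contrary to the choice of $a$. Hence $s\in\Des_L(av)$, and~\ref{P2} gives $av'\le sav$. These two elements have the same length, so they are equal, and $s=ata^{-1}$. Now apply Lemma~\ref{lem:three}(ii) to the cover $w_0\gtrdot sw_0$.
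\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
(a) By Lemma~\ref{lem:three}, a translation followed by a one-step folding is either a translation or a one-step folding followed by a translation. Induction on the number of factors shows that every morphism has the form $\iota_a\phi$. If $f=\iota_a\phi$ with $\phi:w\to v$, then $f(e)=a$ and $f(w)=av$. So $f$ determines $a$ and $v$, and then $\phi=a^{-1}f$.

(b) For $s\in S$, we have the folding $\phi_s:w_0\to sw_0$ and the translations $\iota_e,\iota_s:sw_0\to w_0$. Since $\opi_s=\iota_e\phi_s$ and $\pi_s=\iota_s\phi_s$, it follows that $M(W)\subseteq\calC(w_0,w_0)$.

Conversely, we show by induction on $N-\ell(v)$ that $\iota_a\phi\in M(W)$ for every folding $\phi:w_0\to v$ and every $a$ admissible for $v$. If $v=w_0$, this map is the identity. Otherwise write $\phi=\phi_t\phi'$, where $\phi'$ is a folding $w_0\to tv$ and $tv\gtrdot v$. Lemma~\ref{lem:wall} provides $a_1$, admissible for $tv$ and $v$, and $s\in S$ with
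\[
\iota_{a_1}\phi=\opi_s(\iota_{a_1}\phi').
\]
The right side lies in $M(W)$ by induction. By Lemma~\ref{lem:move}, we may replace $a_1$ with any $a$ admissible for $v$. The formula for $|M(W)|$ now follows from (a).

(c) Let $a:=w_0u^{-1}$, with reduced word $s_1\cdots s_r$. Then $w_0\doteq au$, and
\[
w_0\gtrdot s_1w_0\gtrdot\cdots\gtrdot s_r\cdots s_1w_0=u.
\]
The folding $\rho:=\phi_{s_r}\cdots\phi_{s_1}$ sends $ax$ to $x$ for all $x\in I(u)$. Take $\iota:=\iota_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qh}}\label{pf:qh}

\begin{lemma}\label{lem:ideal}
The ideal $\calJ_m$ is spanned by the morphisms whose type has length at most $m$.
\end{lemma}

\begin{proof}
Every morphism factors through its type, which gives one inclusion. Conversely, let $f=gh$, where $h$ has target $v$ and $\ell(v)\le m$. Write $h=\iota\phi$ and $g\iota=\iota'\phi'$ as in Theorem~\ref{thm:normal}(a). Then $f=\iota'(\phi'\phi)$. The type of $f$ is the target of $\phi'$, which is no longer than the source of $\iota$, and hence no longer than $v$.
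\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qh}]
(a) A morphism out of $u$ is either a translation, of type $u$, or has a type shorter than $u$. A morphism into $u$ is either a folding, of type $u$, or has a type shorter than $u$. Now use Lemma~\ref{lem:ideal}.

(b) By (a), the space $1_u\Delta_u$ is one-dimensional, and $1_w\Delta_u\ne0$ only if $w=u$ or $\ell(w)>\ell(u)$. Since $1_u\Delta_u$ generates $\Delta_u$, every proper submodule is annihilated by $1_u$. So there is a unique maximal submodule. The simple quotient $\bfL_u$ has $\dim1_u\bfL_u=1$, whence $\mathrm{End}(\bfL_u)=\Bbbk$. Also, $u$ is the unique shortest $w$ with $1_w\bfL_u\ne0$, so these modules are pairwise nonisomorphic.

Given a simple module $Y$, choose $u$ of minimal length with $1_uY\ne0$. Then $\calJ_{\ell(u)-1}Y=0$, so a nonzero vector of $1_uY$ defines a surjection $\Delta_u\to Y$. Thus $Y\cong\bfL_u$.

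(c) Multiplication induces a homomorphism of $A$-bimodules
\begin{equation}\label{eq:layer}
\bigoplus_{\ell(x)=m}\Delta_x\otimes_\Bbbk\bfX_x\longrightarrow\calJ_m/\calJ_{m-1}.
\end{equation}
By (a), Lemma~\ref{lem:ideal}, and Theorem~\ref{thm:normal}(a), it maps a basis bijectively to a basis.

Put $\overline A:=A/\calJ_{m-1}$ and $\varepsilon:=\sum_{\ell(x)=m}1_x$. Then $\calJ_m/\calJ_{m-1}=\overline A\varepsilon\overline A$. By~\eqref{eq:layer}, this is a direct sum of copies of the projective $\overline A$-modules $\Delta_x=\overline A1_x$. The algebra $\varepsilon\overline A\varepsilon$ has the basis $\{1_x\mid\ell(x)=m\}$, so it is semisimple. Hence
\[
0=\calJ_{-1}\subset\calJ_0\subset\cdots\subset\calJ_N=A
\]
is a heredity chain of length $N+1$, and Theorem~\ref{thm:DR} applies.

(d) Write $\bfP_u=A\eta$ with $\eta$ a primitive idempotent. By~\eqref{eq:layer}, the submodules $\calJ_m\eta$ filter $\bfP_u$ with quotients $\bigoplus_{\ell(x)=m}\Delta_x\otimes\bfX_x\eta$. Since $\mathrm{End}(\bfL_u)=\Bbbk$, we have
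\[
\dim\bfX_x\eta=\dim\eta\nabla_x=[\nabla_x:\bfL_u].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}\label{pf:res}

Fix $u\in W$. A morphism $g$ into $u$ has the normal form $g=\iota_c\phi$, where $\phi$ is a folding into some $v$ and $u\doteq cvb$. We put
\[
L(g):=\Des_L(c)\qquad\text{and}\qquad R(g):=\Des_R(b).
\]
Both sets are empty if and only if $c=b=e$, that is, if and only if $g$ is a folding.

\begin{lemma}\label{lem:basis}
The assignment $(I,J;f)\mapsto(\iota_{w_I}f,I,J)$ is a bijection from the basis of $\bigoplus_p\bfR_p(u)$ given by morphisms $f$ onto the set of triples $(g,I,J)$, where $g$ is a morphism into $u$, $I\subseteq L(g)$, and $J\subseteq R(g)$.
\end{lemma}

\begin{proof}
Let $u\doteq w_Ixw_J$, and let $f=\iota_a\phi$ have type $v$, with $x\doteq avb'$. Then $u\doteq w_Iavb'w_J$. So $g:=\iota_{w_I}f$ has $c\doteq w_Ia$ and $b\doteq b'w_J$. By~\ref{P4}, $I\subseteq L(g)$ and $J\subseteq R(g)$.

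Conversely, given $(g,I,J)$, property~\ref{P4} yields unique $a$ and $b'$ with $c\doteq w_Ia$ and $b\doteq b'w_J$. We recover $x=avb'$ and $f=\iota_a\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
(a) The maps $\partial_p$ are given by left multiplication, so they are homomorphisms of right modules. Since $w_{I\setminus s}a_s=w_I$, every term of $\partial_p(I,J;f)$ corresponds under Lemma~\ref{lem:basis} to the same morphism $g$ as $(I,J;f)$ does.

Therefore, as a complex of vector spaces, $\bfR_\bullet(u)$ is a direct sum over the morphisms $g$ into $u$. The summand of $g$ has as a basis the subsets of the disjoint union $L(g)\sqcup R(g)$, and its differential is the alternating sum of the deletions of one element. This is the augmented chain complex of a simplex. It is exact unless $L(g)\sqcup R(g)$ is empty, in which case it is $\Bbbk$ in degree $0$.

So $\bfR_\bullet(u)$ is exact in positive degrees, and the image of $\partial_1$ is spanned by the morphisms into $u$ that are not foldings. By Theorem~\ref{thm:qh}(a), the cokernel is $\bfX_u$.

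(b) Fix $v$, and restrict Lemma~\ref{lem:basis} to the case where $f$ and $g$ are translations out of $v$. Counting with signs gives
\[
\sum_{x\in W}E(v,x)G(x,u)=\sum_{g}\ \sum_{I\subseteq L(g)}\ \sum_{J\subseteq R(g)}(-1)^{|I|+|J|},
\]
where $g$ runs over the translations $v\to u$. Only an identity contributes to the right side. Hence $G=E^{-1}$.

Put $\Lambda(v,w):=\dim1_w\bfL_v$. By Theorem~\ref{thm:qh}(a), we have $\dim1_w\Delta_u=E(u,w)$ and $\dim1_w\nabla_u=F(u,w)$. Summing over composition factors gives $E=D\Lambda$ and $F=D'\Lambda$. When $W$ is ordered by increasing length, $E$, $F$, and $\Lambda$ are upper unitriangular, and hence so are $D$ and $D'$. It follows that
\[
D'=F\Lambda^{-1}=FE^{-1}D=FGD.
\]

(c) By Theorem~\ref{thm:qh}(d),
\[
C(u,v)=\sum_xD'(x,u)D(x,v)\quad\text{and}\quad\dim1_{w_0}\bfP_u=\sum_xD'(x,u)E(x,w_0).
\]
Substitute (b). The determinant is $1$ because $D$ and $D'$ are unitriangular.
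\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}\label{pf:growth}

We first check that sweeps give foldings.

\begin{lemma}\label{lem:cover}
Let $\bfi$ be a sweep of width $r$, and let $z\in\SG_n$ satisfy $z_1>\cdots>z_r$. When $\sfw_{\bfi}$ is applied to $z$, each comparator removes exactly one inversion, and the result is
\[
(z_2,\ldots,z_r,z_1,z_{r+1},\ldots,z_n).
\]
\end{lemma}

\begin{proof}
We claim that after the first $g-1$ comparators, the positions of $B_g=[i,j]$ carry $z_{i+1},\ldots,z_j,z_i$, and the other entries are unchanged. This is clear for $g=1$.

If $B_{g+1}=[i,j+1]$, the next comparator exchanges the adjacent entries $z_i>z_{j+1}$. If $B_{g+1}=[i-1,j]$, it exchanges $z_{i-1}>z_i$, and every entry between them is smaller than $z_i$. In both cases the exchange is a cover, and the claim holds for $g+1$.
\end{proof}

Comparators also act on words of $0$'s and $1$'s. They commute with applying a weakly increasing function to all entries, and every such word arises in this way from a permutation. So two composites of comparators that agree on $\SG_n$ also agree on these words. We test sweeps on
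\[
z(a,g):=1^a\,0^g\,1^{\,n-a-g}.
\]
For $i\ge1$, define $\delta_i:\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ by $\delta_i(a):=a-1$ if $a\ge i$, and $\delta_i(a):=a$ otherwise.

\begin{lemma}\label{lem:test}
Let $\bfi$ be a sweep of width $r$, let $1\le g<r$, and let $0\le a\le r-g$. Put $a':=\delta_{i_{g+1}}(a)$. Then $\sfw_{\bfi}(z(a,g))=z(a',g)$ and $a'\le r-g-1$.
\end{lemma}

\begin{proof}
Let $h$ be minimal such that $B_h$ contains a position $k$ at which $z(a,g)$ has a $1$. Then $h\le g+1$, and $k$ is an endpoint of $B_h$.

We claim that for $h'\ge h$, the first $h'-1$ comparators have the following effect: within $B_{h'}$, the entry at $k$ is deleted and a $1$ is appended at the right end. For $h'=h$, this holds because all other entries in $B_h$ are $0$. Suppose it holds for $B_{h'}=[i,j]$, so that position $j$ carries a $1$. Then $c_{i-1,j}$ does nothing, while $c_{j,j+1}$ turns $(1,y)$ into $(y,1)$. This proves the claim.

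Thus the output is $z(a-1,g)$ if $k\le a$, and $z(a,g)$ if $k>a+g$. Now $k\in B_{g+1}$. If $i_{g+1}\le a$, then $B_{g+1}\subseteq[1,a+g]$, so $k\le a$. Otherwise $B_{g+1}\subseteq[a+1,r]$, so $k>a+g$. This gives the first assertion. The second follows from $i_{g+1}\le r-g$ and $a\le r-g$.
\end{proof}

The last lemma is the usual normal form for degeneracy maps of simplices.

\begin{lemma}\label{lem:deg}
Let $1\le j_1\le\cdots\le j_m$ and $b_k:=j_k+k-1$. Then
\[
\delta_{j_m}\cdots\delta_{j_1}(a)=a-|\{k\mid b_k\le a\}|\qquad(a\ge0).
\]
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=1$ being the definition. Put $\theta:=\delta_{j_{m-1}}\cdots\delta_{j_1}$, and note that $b_1<\cdots<b_m$. If $a\ge b_m$, then $\theta(a)=a-m+1\ge j_m$. If $a<b_m$, then $\theta(a)\le\theta(b_m-1)=j_m-1$, because $\theta$ is weakly increasing. So $\delta_{j_m}$ lowers $\theta(a)$ exactly when $a\ge b_m$.
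\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(a) By~\ref{P1}, an element of length $l$ covers at most $l$ elements. So the number of saturated chains descending from $w_0$ is at most
\[
\sum_{j=0}^N\frac{N!}{(N-j)!}\le3\cdot N!.
\]
This bounds $\sum_vF(v,w_0)$. Since $E(v,w_0)\le|W|$, the claim follows from Theorem~\ref{thm:normal}(b).

(b) Put $h:=n-m+1=p+q+2$. Consider the families $(\bfi^1,\ldots,\bfi^m)$ in which $\bfi^k$ is a sweep of width $n-k+1$, subject to
\begin{gather*}
i^k_1=i^k_2=p+1,\qquad i^k_g=1\ \text{ for }g\ge h,\\
i^1_g\le i^2_g\le\cdots\le i^m_g\ \text{ for }2\le g\le h.
\end{gather*}
The sequence $(i^k_2,\ldots,i^k_h)$ has $p+q$ steps, of which $p$ go down, so it is a lattice path in a $p\times q$ rectangle. The last condition says that the $m$ paths are weakly nested. Hence these families correspond to plane partitions in a $p\times q\times m$ box. By MacMahon's formula~\cite[Section 7.21]{Stanley}, their number is the product in the statement.

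For such a family, put $f:=\sfw_{\bfi^m}\cdots\sfw_{\bfi^1}$. On the input $(n,\ldots,1)$, the first $k-1$ sweeps produce $(n-k+1,\ldots,1,n-k+2,\ldots,n)$, and every comparator removes exactly one inversion. This follows from Lemma~\ref{lem:cover} by induction on $k$. Therefore $f$ is a folding $w_0\to u$.

It remains to show that $f$ determines the family. Fix $g$ with $1\le g\le h-1$, so that $g$ is smaller than the width of every sweep. For $0\le a\le n-g$, repeated use of Lemma~\ref{lem:test} gives
\[
f(z(a,g))=z(\theta(a),g),\qquad\text{where }\theta:=\delta_{i^m_{g+1}}\cdots\delta_{i^1_{g+1}}.
\]
So $f$ determines $\theta$ on $[0,n-g]$. The numbers $b_k:=i^k_{g+1}+k-1$ are strictly increasing, and they lie in $[1,n-g]$ because $i^k_{g+1}\le(n-k+1)-g$. By Lemma~\ref{lem:deg}, they are exactly the $a\in[1,n-g]$ with $\theta(a)=\theta(a-1)$. Thus $f$ determines $i^k_{g+1}$ for all $k$. As $g$ varies, we recover the whole family.

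(c) Let $k:=\lfloor(n-1)/3\rfloor$, and apply (b) with $p=q=k$ and $m=n-1-2k\ge k$. Writing $\sigma=i+j-1$, we obtain
\[
|M(\SG_n)|\ge\prod_{i,j=1}^k\frac{k+\sigma}{\sigma}.
\]
The involution $(i,j)\mapsto(k+1-i,k+1-j)$ replaces $\sigma$ with $2k-\sigma$, and
\[
\frac{k+\sigma}{\sigma}\cdot\frac{3k-\sigma}{2k-\sigma}=1+\frac{3k^2}{\sigma(2k-\sigma)}\ge4.
\]
So the square of the product is at least $4^{k^2}$, which is the lower bound.

For the upper bound, $N=n(n-1)/2\ge2$, and (a) gives
\[
|M(\SG_n)|\le3\,(n^2/2)^N\,n^n=3\cdot2^{-N}n^{n^2}\le n^{n^2}.\qedhere
\]
\end{proof}

\section{Further avenues}\label{sec:further}

(a) Theorem~\ref{thm:growth} leaves open whether $n^{-2}\log|M(\SG_n)|$ is bounded. A closed formula for $F(u,w)$ would settle this. By Theorems~\ref{thm:normal} and~\ref{thm:res}, it would also give closed formulas for $|M(W)|$ and the Cartan matrix.

(b) The difficulty lies in deciding when two saturated chains give the same folding. Example~\ref{ex:S3} shows that the two chains in an interval of length two need not do so. We do not know whether the relations coming from dihedral reflection subgroups generate all relations among foldings.

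(c) The terms of the resolution in Theorem~\ref{thm:res} are decomposable, and the resolution need not be minimal. Finding its minimal summand would be a step towards the Ext-quiver and the exact global dimension of $\Bbbk M(W)$, both of which remain unknown to us.

\end{document}
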